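\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Pp}{\mathcal P}
\newcommand{\G}{\mathcal G}
\newcommand{\V}{\mathcal V}
\newcommand{\T}{\mathcal T}
\newcommand{\B}{\mathcal B}
\newcommand{\A}{\mathcal A}
\newcommand{\R}{\mathcal R}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\ii}{\mathrm i}
\newcommand{\slN}{\widehat{\mathfrak{sl}_N}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Twisted $\slN$ Bethe ansatz equations and commuting flows]
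{Twisted XXX and XYZ $\slN$ Bethe ansatz equations\\ and their commuting flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krichever and Varchenko showed that the rational Ruijsenaars--Schneider hierarchy acts on the solutions of the XXX $\slN$ Bethe ansatz equations with trivial representation. We extend this theorem to the XXX, XXZ and XYZ equations with twist and shift. In the XXX case we describe the solutions, for all values of the parameters, by products of affine Grassmannians and flag varieties. In the XYZ case with very general parameters we prove that every component of the space of solutions is a single orbit of the flows, parametrize it by an open subset of a Jacobian, and count the components of each dimension.
\end{abstract}

\maketitle

\noindent
Keywords: Bethe ansatz equations, Ruijsenaars--Schneider system, spectral curves

\setcounter{tocdepth}{1}
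{\small\tableofcontents}

\section{Introduction}

The Bethe ansatz encodes eigenvectors of a quantum integrable model by solutions of a system of equations. For an affine Lie algebra and its trivial representation these solutions come in families, and the families carry classical integrable dynamics. For the Gaudin model of $\slN$ the dynamics is the mKdV hierarchy \cite{VW}. For the XXX model, Krichever and Varchenko embedded the space of solutions into a product of $N$ phase spaces of rational Ruijsenaars--Schneider (RS) systems and proved that the RS hierarchy preserves the image \cite[Theorem 7.10]{KV}. They also parametrized the solutions by periodic flags \cite[Section 10]{KV}.

We study the following more general equations. Let $\sigma(x)$ be one of the functions
\[
x,\qquad \frac{\sin\pi x}{\pi},\qquad \frac{\theta_1(x|\tau)}{\theta_1'(0|\tau)},
\]
with zero set $\Lambda=0$, $\Z$, $\Z+\tau\Z$. These are the XXX, XXZ and XYZ cases. Fix a step $\eta$ of infinite order in $\C/\Lambda$, a shift $\delta\in\C$, and nonzero twist parameters $(a_n)_{n\in\Z}$ with $a_{n+N}=\ka a_n$. Put
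\[
y_n(x)=\prod_{i=1}^{k_n}\sigma(x-u_i^{(n)}),\qquad u_i^{(n+N)}=u_i^{(n)}-\delta .
\]
The Bethe ansatz equations say that at every point $x=u_i^{(n)}$ we have
\begin{equation}\label{bae}
a_n\,y_{n-1}(x+\eta)\,y_n(x-\eta)\,y_{n+1}(x)+a_{n-1}\,y_{n-1}(x)\,y_n(x+\eta)\,y_{n+1}(x-\eta)=0 .
\end{equation}
In the XYZ case we take all $k_n$ equal to some $k\ge1$, so that the equations are elliptic. The paper \cite{KV} treats $\sigma(x)=x$, $a_n=1$, $\delta=0$.

Our first result is that the RS flows with Hamiltonians $\tr L^l$, $\ka^l=1$, act on the solutions of \eqref{bae} in all three cases, see Theorem \ref{flows}. This is a short consequence of known properties of B\"acklund transformations \cite{NRK,KS}. The main work is to determine the spaces on which the flows act.

In the XXX case we do this for all values of the parameters, see Theorem \ref{xxx}. For $\eta=\ka=1$ the answer is read off from the function $F(\la)=\la^{-\delta}\prod_{n=1}^N(\la-a_n)$. Each multiple zero of $F$ contributes an affine flag variety, and each other critical point contributes an affine Grassmannian. The description in \cite{KV} is the case $F=(\la-1)^N$.

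In the XYZ case the $a_n$ depend on the representatives of the roots modulo $\Lambda$. We therefore fix $\ka$ and the differences of the centers of mass
\begin{equation}\label{zn}
z_n=\sum_{i=1}^k\bigl(u_i^{(n)}-u_i^{(n+1)}\bigr)\in\C/\Lambda,\qquad z_1+\dots+z_N=k\delta,
\end{equation}
and regard the $a_n$ as unknowns. Consider MacMahon's series \cite{M} and its derivatives,
\[
Z=\prod_{s\ge1}\Bigl(1+\frac{\xi q^s}{(1-q^s)^2}\Bigr),\qquad Z^{(j)}=(q\partial_q)^jZ ,
\]
and put
\begin{equation}\label{DN}
D_N=\frac1N\sum_{T}\prod_{n=1}^N Z^{(\operatorname{in}_T(n))}.
\end{equation}
Here $T$ runs over the trees on $\{1,\dots,N\}$ with arbitrarily oriented edges, and $\operatorname{in}_T(n)$ is the number of edges entering $n$. For example, $D_2=ZZ'$ and $D_3=3Z(Z')^2+Z^2Z''$. Our main result, Theorem \ref{main}, concerns very general $\tau,\eta,\delta,z_n$. It says that solutions exist only if $\ka$ has finite order $m$ dividing $k$, that every component of the space of solutions is one orbit of the flows, and that the number of $g$-dimensional components is
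\[
m^{N-1}\,[q^{k/m}\xi^g]\,D_N .
\]
For strictly periodic solutions, $\delta=0$, the same holds with $D_N/Z$ in place of $D_N$. We do not classify the XXZ solutions, or the XYZ solutions at other special values of the parameters.

The relation between elliptic solutions of soliton equations and systems of particles goes back to \cite{AMM,K}. Its geometry was developed in \cite{TV}, and the RS case was treated in \cite{KZ}. Without periodicity, equations \eqref{bae} are the discrete time RS system \cite{NRK,KLWZ}. The question of the structure of the loci that arise from reductions of this system was raised in \cite{KWZ}.

The XYZ equations also govern the superconformal index of the necklace quiver with gauge group $SU(k)^N$. For $N=1$, continuous families of solutions were found and conjecturally described in \cite{AHL,BR}, and small $k$ were treated numerically in \cite{EFK}. Our subject is $N\ge2$, and $N=1$ serves as the base of an induction. For $N\ge2$ the closest work that we know is \cite{AGMZ}. It constructs $k^{N-1}\sum_{r|k}r$ solutions, up to translation, and leaves open what other solutions exist. These are the components with $m=g=1$.

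In Section \ref{s2} we construct the flows, and in Section \ref{s3} we solve the XXX equations. In Section \ref{s4} we reduce the XYZ equations to a problem about pointed curves. The curves are counted in Section \ref{s5} for $N=1$ and in Section \ref{s6} for $N\ge2$. Section \ref{s7} contains the main theorem.

\section{Bethe ansatz equations and RS flows}\label{s2}

\subsection{RS system}
Let $\R_k$ be the set of $(u,\ga)\in\C^k\times(\C^\times)^k$ such that $u_{ij}=u_i-u_j$ is not congruent to $0$ or $\eta$ modulo $\Lambda$ for $i\ne j$. It has the symplectic form $\sum dp_i\wedge du_i$, where
\[
\ga_i=e^{p_i}\prod_{j\ne i}\Bigl(\frac{\sigma(u_{ij}-\eta)\sigma(u_{ij}+\eta)}{\sigma(u_{ij})^2}\Bigr)^{1/2}.
\]
The Lax matrix is $L_{ij}=\ga_i\Phi(u_{ij}-\eta)$, where in the three cases
\[
\Phi(x)=\frac1x,\qquad \Phi(x)=\frac{2\pi\ii}{e^{2\pi\ii x}-1},\qquad
\Phi(x)=\Phi(x,z)=\frac{\sigma(x+z)}{\sigma(x)\sigma(z)} .
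\]
The functions $\tr L^l$, for all $l\ge1$ and all $z$, are in involution \cite{R}. Their flows form the RS hierarchy. In the elliptic case we will use Frobenius' formula
\begin{equation}\label{frob}
\det\Phi(x_i-x_j',z)=\frac{\sigma\bigl(z+\sum_i(x_i-x_i')\bigr)}{\sigma(z)}\,
\frac{\prod_{i<j}\sigma(x_i-x_j)\sigma(x_j'-x_i')}{\prod_{i,j}\sigma(x_i-x_j')} .
\end{equation}

\subsection{B\"acklund correspondence}
Let $(u,\ga)\in\R_k$ and $(\tilde u,\tilde\ga)\in\R_{\tilde k}$, with $k=\tilde k$ in the elliptic case. We call this pair {\it generic} if no $\tilde u_j$ is congruent to any $u_i$ or $u_i-\eta$. Put $y=\prod\sigma(x-u_i)$, $\tilde y=\prod\sigma(x-\tilde u_j)$, and
\[
v(x)=\frac{y(x)\,\tilde y(x+\eta)}{y(x+\eta)\,\tilde y(x)},\qquad M_{ij}=\tilde\ga_i\Phi(\tilde u_i-u_j).
\]
For $a\ne0$ let $\mathcal C_a$ be the set of generic pairs such that
\begin{equation}\label{back}
\ga_i=a\res_{x=u_i-\eta}v,\qquad \tilde\ga_j=-a\res_{x=\tilde u_j}v .
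\end{equation}

\begin{lem}[cf.\ \cite{NRK,KS}]\label{lax}
\
\begin{enumerate}
\item[(i)] $\mathcal C_a$ is Lagrangian for the difference of the two symplectic forms.
\item[(ii)] On $\mathcal C_a$ we have $\tilde LM=ML$, and $\tr L^l-\tr\tilde L^l$ is constant.
\item[(iii)] In the elliptic case, a generic pair with $\tilde LM=ML$ for all $z$ lies in some $\mathcal C_a$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $h_1(x)=\frac12\log\frac{\sigma(x-\eta)}{\sigma(x+\eta)}$ and $h_2(x)=\log\frac{\sigma(x)}{\sigma(x-\eta)}$. Up to constants, \eqref{back} reads
\[
p_i=\sum_{j\ne i}h_1(u_{ij})+\sum_jh_2(u_i-\tilde u_j),\qquad
\tilde p_j=-\sum_{i\ne j}h_1(\tilde u_{ji})+\sum_ih_2(u_i-\tilde u_j).
\]
Since $h_1'$ is even, $\sum p_i\,du_i-\sum\tilde p_j\,d\tilde u_j$ is closed. This proves (i).

The entry $ij$ of the equation $\tilde LM=ML$ is
\begin{equation}\label{rel}
\sum_r\tilde\ga_rf(\tilde u_r)=\sum_r\ga_rf(u_r-\eta),\qquad f(x)=\Phi(\tilde u_i-\eta-x)\,\Phi(x-u_j).
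\end{equation}
On $\mathcal C_a$ this is the residue theorem for $fv\,dx$ on $\C/\Lambda$, because the zeros of $v$ cancel the poles of $f$. In the elliptic case $M$ is invertible for generic $z$, and (ii) follows.

In the other cases we may assume $k\ge\tilde k$, by the symmetry $(u,\ga;\tilde u,\tilde\ga)\mapsto(-\tilde u,\tilde\ga;-u,\ga)$. A vector $c$ lies in $\ker M$ exactly when $\sum c_j\Phi(x-u_j)=P\tilde y/y$ with $P$ entire. These $P$ form a fixed space of dimension $k-\tilde k$. It consists of the polynomials of degree $<k-\tilde k$ in $x$, or of such polynomials in $e^{2\pi\ii x}$ multiplied by $e^{-\pi\ii(k-\tilde k)x}$. Hence $M$ is surjective. By \eqref{back}, $L$ acts on $\ker M$ as $P(x)\mapsto aP(x-\eta)$. This proves (ii).

In the elliptic case, as $z$ varies, $f$ spans the elliptic functions with poles bounded by $[\tilde u_i-\eta]+[u_j]$. Varying also $i,j$, we span the $2k$-dimensional space of elliptic functions with poles bounded by the zeros of $v$. In this space only the multiples of $1/v$ vanish at all $2k$ poles of $v$. So the values at these poles satisfy only one linear relation, the residue relation. Comparing it with \eqref{rel} gives (iii).
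\end{proof}

\subsection{Commuting flows}
By a {\it solution} of \eqref{bae} we always mean a generic one: each $y_n(x)$ has simple zeros and no common zeros with $y_n(x+\eta)$, $y_{n-1}(x+\eta)$, $y_{n+1}(x)$. Let $v_n$ be the function $v$ of the pair $y_n,y_{n+1}$, and put $\ga_i^{(n)}=a_n\res_{x=u_i^{(n)}-\eta}v_n$. Then
\begin{equation}\label{per}
(u^{(n+N)},\ga^{(n+N)})=(u^{(n)}-\delta,\ \ka\ga^{(n)}).
\end{equation}

\begin{thm}\label{flows}
The map $(y_n)\mapsto(u^{(n)},\ga^{(n)})$ identifies the solutions of \eqref{bae} with the sequences \eqref{per} whose $n$-th and $(n+1)$-st terms form a point of $\mathcal C_{a_n}$ for all $n$. If $\ka^l=1$, this subset of $\R_{k_1}\times\dots\times\R_{k_N}$ is invariant under the diagonal flow of $\tr L^l$.
\end{thm}

\begin{proof}
Equation \eqref{bae} is the equality $\ga_i^{(n)}=-a_{n-1}\res_{x=u_i^{(n)}}v_{n-1}$. This gives the first claim. The Hamiltonian vector field of a function that is constant on a Lagrangian submanifold is tangent to it. So by Lemma \ref{lax} the diagonal flow preserves every $\mathcal C_a$. The map $(u,\ga)\mapsto(u-\delta,\ka\ga)$ is symplectic and preserves $\tr L^l$, so the flow also preserves \eqref{per}.
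\end{proof}

\section{Solutions of the XXX equations}\label{s3}

In this section $\sigma(x)=x$ and $\eta=1$. From now on the roots of each $y_n$ are unordered.

\subsection{Adelic Grassmannian}
For $b\in\C$ put $\Oo_b=\C[[\la-b]]$. Let $\Gr_b$ be the set of subspaces $W_b\subset\C((\la-b))$ such that, for some $l$,
\[
(\la-b)^l\Oo_b\subset W_b\subset(\la-b)^{-l}\Oo_b,\qquad \dim W_b/(\la-b)^l\Oo_b=l .
\]
Let $\Gr^{\rm ad}$ be the set of families $W=(W_b)$ with $W_b=\Oo_b$ for almost all $b$.

We use Wilson's theorem \cite{W} in the following form. Conjugacy classes of pairs $(X,L)$ of square matrices with $\operatorname{rank}([X,L]+1)\le1$ are in bijection with $\Gr^{\rm ad}$. The eigenvalues of $L$ are the points where $W_b\ne\Oo_b$. If $f$ is holomorphic near them and $X+f'(L)$ is invertible, then
\[
R(\la)=\det\bigl(1-(X+f'(L))^{-1}(\la-L)^{-1}\bigr)
\]
is the only rational function with $R(\infty)=1$ that satisfies $e^fR\in W_b$ at these points and has no other poles. If $L$ has a single eigenvalue $b$, then $\det(X+f'(L))$ is the tau-function of $W_b$.

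Let $W_0=\Oo_0$. Put $U=-LX$ and $y_W(x)=\det(x-U)$, so that $[U,L]-L$ has rank at most one. Call $W$ {\it nondegenerate} if the zeros $u_i$ of $y_W$ are simple and no two differ by $1$. In that case, in a suitable eigenbasis of $U$, the invertible matrix $L$ is the Lax matrix of a unique $(u,\ga)$. Thus nondegenerate points are the same as points of the spaces $\R_k$, up to permutations.

Take $f=x\log\la$ and put $\psi=\la^xR$. Since $[U,L]-L=\ga\mathbf 1^{T}$ with $\mathbf 1^T=(1,\dots,1)$, we get
\begin{equation}\label{R}
R=1+\mathbf 1^{T}(x-U)^{-1}(\la-L)^{-1}\ga,\qquad R|_{\la=0}=\frac{y_W(x+1)}{y_W(x)} .
\end{equation}
For generic $\la$, this is the only function $\psi=\la^x(1+\sum C_i/(x-u_i))$ with
\begin{equation}\label{resc}
\res_{x=u_i}\psi=\ga_i\,\psi(u_i-1),
\end{equation}
and both sides of \eqref{resc} are nonzero.

\begin{lem}\label{chain}
For nondegenerate $W,\tilde W$ and $a\ne0$ the following are equivalent:
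\begin{enumerate}
\item[(a)] the pair lies in $\mathcal C_a$;
\item[(b)] $(\la-a)\tilde\psi(x)=\psi(x+1)-av(x)\psi(x)$;
\item[(c)] $(\la-a)\tilde W_b\subset W_b$ for all $b$.
\end{enumerate}
\end{lem}

Equation (b) is the generating linear problem of \cite{KLWZ,KV}. Flags as in (c) appear in \cite{HI}.

\begin{proof}
Assume (b) and consider the point $x=u_i-1$. If $\tilde u_j=u_i$, then $\psi(x+1)$ is the only term with a pole there. If $\tilde u_j=u_i-1$, then $v\psi$ is the only term with a double pole. So (b) forces the pair to be generic.

For a generic pair, the right-hand side $\varphi$ of (b) is regular at $u_i$, and $\la^{-x}\varphi\to\la-a$ as $x\to\infty$. Moreover,
\[
\res_{u_i-1}\varphi=(\ga_i-a\res_{u_i-1}v)\,\psi(u_i-1),\qquad
\res_{\tilde u_j}\varphi=-a(\res_{\tilde u_j}v)\,\varphi(\tilde u_j-1).
\]
By \eqref{resc}, (a) and (b) are equivalent.

Fix a generic $x$. By uniqueness of $R$, the functions $\tilde\psi(x+j)$, $j\ge0$, span all functions $\la^xr(\la)$, with $r$ rational and regular at $0$, that lie in every $\tilde W_b$, $b\ne0$. This space is dense in each such $\tilde W_b$, so (b) implies (c). Conversely, (c) and uniqueness show that $(\la-a)\tilde\psi(x)-\psi(x+1)$ is $\psi(x)$ times a function of $x$. Dividing by $\la^x$ and putting $\la=0$, we find from \eqref{R} that this function is $-av$.
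\end{proof}

\subsection{Classification}
A {\it chain} is a sequence $(W^{(n)})_{n\in\Z}$ in $\Gr^{\rm ad}$ such that $W_0^{(n)}=\Oo_0$ and, for $b\ne0$,
\[
(\la-a_n)W_b^{(n+1)}\subset W_b^{(n)},\qquad
W_{\ka b}^{(n+N)}=\{\la^{-\delta}\varphi(\la/\ka)\mid\varphi\in W_b^{(n)}\}.
\]
If $\ka$ has finite order $m$, put $F(\la)=\la^{-m\delta}\prod_{n=1}^N(\la^m-a_n^m)$.

\begin{thm}\label{xxx}
For all $N\ge1$, $\delta$ and $(a_n)$, the map $(W^{(n)})\mapsto(y_{W^{(n)}})$ is a bijection from the chains with nondegenerate terms to the solutions of the XXX equations \eqref{bae}. The set of all chains is the product over $b\in\C^\times/\ka^{\Z}$ of the following spaces, almost all of which are points.
\begin{enumerate}
\item[(i)] If $\ka$ has finite order, let $e$ be the order of $F-F(b)$ at $b$. The factor is the affine flag variety of $SL_e$ if $F(b)=0$, and the affine Grassmannian of $SL_e$ otherwise.
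\item[(ii)] If $\ka$ has infinite order, the factor is the variety of complete flags in $\C^e$, where $e=\#\{n\in\Z\mid a_n=b\}$.
\end{enumerate}
If $\ka=1$, the solutions form a nonempty open subset of every product of Schubert cells.
\end{thm}

\begin{proof}
By \eqref{R}, condition \eqref{per} means that $R_{n+N}(x,\la)=R_n(x+\delta,\la/\ka)$. This is the second condition on a chain. The bijection now follows from Theorem \ref{flows} and Lemma \ref{chain}.

The sequence $(W_b^{(n)})_n$ determines the sequences at all points $\ka^jb$, and different orbits are independent. Put $V_n=\prod_{l=0}^{n-1}(\la-a_l)\,W_b^{(n)}$, with the usual convention for $n<0$. Then $V_{n+1}\subset V_n$, with codimension one if $a_n=b$ and equality otherwise. In case (i) the only further condition is $V_{n+mN}=FV_n$. The field $\C((\la-b))$ has dimension $e$ over $\C((F-F(b)))$. So we obtain a complete periodic flag of lattices if $F(b)=0$, and a single lattice of index zero otherwise. In case (ii) the only further condition is $W_b^{(n)}=\Oo_b$ for $|n|\gg0$. We obtain a complete flag in a space of dimension $e$.

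Let $\ka=1$. Multiplication by $e^{-f}$ preserves chains and Schubert cells, and replaces $U$ by $U-Lf'(L)$. It suffices to show that $e^{-f}W$ is nondegenerate for a generic jet of $f$. Add $c_b\log\la$ to $f$ near each eigenvalue $b$, with the $c_b$ far apart. The spectrum of $U-Lf'(L)$ then splits into distant clusters. They approach the shifted spectra of its diagonal blocks on the generalized eigenspaces of $L$. These blocks again satisfy the rank condition, so we may assume that $L$ has one eigenvalue $b$.

Write $f=\sum t_j\log^j(\la/b)$. Then $y_{e^{-f}W}(x)$ is proportional to $S(t_1+x,t_2,\dots)$, where the polynomial $S$ is a Schur function $s$ plus terms of lower weight \cite{SW}. The function $s$ is square-free. Indeed, the Jacobi--Trudi determinant is linear in its highest complete symmetric function, and the coefficient is, up to sign, the Schur function with the first hook removed; now use induction. So distinct occurrences of irreducible factors in $S$ have coprime leading parts. All factors involve $t_1$, since $s$ contains a pure power of $t_1$. Hence $S(t_1,t_2,\dots)\,S(t_1+1,t_2,\dots)$ is square-free, and it has simple zeros in $t_1$ for generic $t_2,t_3,\dots$.
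\end{proof}

\subsection{Examples}
For $a_n=1$ and $\delta=0$ we recover the affine flag variety of $SL_N$, as in \cite{KV}. For $a_n=1$ and $\delta\ne0,N$ there is a second critical point $b=\delta/(\delta-N)$, which contributes the affine Grassmannian of $SL_2$. The simplest new solution is $y_n=x+n\delta/N$. It shows that the quadratic relation on the degrees $k_n$ found in \cite{KV} fails in the presence of a shift.

For $\ka=1$, $\delta\ne0,N$ and generic $a_n$, the function $F$ has $N$ simple critical points. The families of solutions are then labeled by $(g_1,\dots,g_N)\in\Z_{\ge0}^N$. Such a family has dimension $\sum g_j$, and all $k_n$ equal $\sum g_j(g_j+1)/2$.

\section{Spectral transform for the XYZ equations}\label{s4}

\subsection{Space of solutions}
Let $E=\C/\Lambda$. Moving a root by a period multiplies the corresponding functions $y_n$ by exponentials, and this is compensated by an $N$-periodic rescaling of the $a_n$. So the following set is well defined. Given $k,\ka$ and $z_1,\dots,z_N$, let $\B\subset(\operatorname{Sym}^kE)^N$ consist of the collections of roots that satisfy \eqref{zn} and solve \eqref{bae} for some $(a_n)$ with $a_{n+N}=\ka a_n$.

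Let $\Pp_x\cong\Oo([x]-[0])$ be the flat line bundle on $E$ whose sections satisfy $f(z+1)=f(z)$ and $f(z+\tau)=e^{2\pi\ii x}f(z)$. For $x\notin\Lambda$, its sections with at most a simple pole at $0$ are the multiples of $\Phi(-x,z)$.

\subsection{Spectral data}
A {\it datum} of type $(\alpha,\beta)$, degree $d\ge0$ and genus $g$ consists of a smooth connected projective curve $\Gamma$ of genus $g$, a map $\pi:\Gamma\to E$ of degree $d$, and distinct points $P_\pm,Q_1,\dots,Q_N$. We require that $\pi(P_+)=0$, $\pi(Q_n)=z_n$, and that $\pi^*\Pp_\alpha$ and $\pi^*\Pp_\beta$ have meromorphic sections $\mu$ and $w$ with
\[
\operatorname{div}\mu=P_--P_+,\qquad \operatorname{div}w=Q_1+\dots+Q_N-NP_+ .
\]
Taking norms gives $\pi(P_-)=d\alpha$ and $\sum z_n=d\beta$. An automorphism of a datum fixes $Q_1$, hence preserves $\mu$, hence is trivial.

The data with given $d,g$ form a scheme of finite type. To write its local equations, note that $\pi$ is determined by the homomorphism $x\mapsto\pi^*\Pp_x=xV\in\Jac\Gamma$, where $V$ and $V'=\tau V$ are periods. Continue $V,V'$ as periods of nearby curves. The equations are
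\begin{equation}\label{eqs}
V'=\tau V,\qquad P_--P_+=\alpha V,\qquad \sum_n(Q_n-P_+)=\beta V,\qquad \pi(Q_n)=z_n .
\end{equation}
One of the last $N$ equations is redundant. So we have $3g+N-1$ equations on the moduli space of pointed curves, which has dimension $3g+N-1$.

Let $\ka$ have order $m$, and take $(\alpha,\beta)=(m\eta,m\delta)$ and $k=md$. The equation $\la^m=\mu$ in the total space of $\pi^*\Pp_\eta$ defines a cyclic cover $\hat\Gamma\to\Gamma$ of genus $mg$, totally ramified over $P_\pm$. We keep the notation $\pi,P_\pm$ on $\hat\Gamma$. Let $\phi$ be the automorphism with $\phi^*\la=\ka^{-1}\la$. A {\it lifted datum} is a datum with a choice of points $\hat Q_n$ over $Q_n$, up to the diagonal action of $\phi$. Each datum has $m^{N-1}$ lifts. Write $\G[x]=\G\otimes\pi^*\Pp_x$, and for a lifted datum put
\begin{equation}\label{T}
\T=\bigl\{\G\in\Pic^{mg-1}\hat\Gamma\ \big|\ \G(\hat Q_1+\dots+\hat Q_N-NP_+)\cong\phi^*\G[\delta]\bigr\}.
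\end{equation}

\begin{lem}\label{tors}
$\T$ is a torsor over $\Jac\Gamma$.
\end{lem}

\begin{proof}
The class $\sum\hat Q_n-NP_+-\pi^*\Pp_\delta$ has trivial norm on $\Gamma$. By Tsen's theorem every rational function on $\Gamma$ is a norm. So the class contains a divisor of norm zero, that is, a divisor $\phi^*D-D$. Adding a multiple of $P_+$ to $D$ gives a point of $\T$.

Two points of $\T$ differ by an invariant class of degree zero. By Hilbert's Theorem 90 it contains an invariant divisor, which is a pullback plus a combination of $P_\pm$. The classes $P_--P_+\sim\pi^*\Pp_\eta$ and $mP_+$ are pullbacks, so our class is a pullback. The pullback map is injective because the cover is totally ramified.
\end{proof}

Let $\deg\G=mg-1$, so that $\pi_*\G$ has rank $k$ and degree zero. If $H^0(\G[x])=0$ for some $x$, then $\pi_*\G$ is semistable. Its composition factors are line bundles $\Pp_{-u_i}$, and $\sum[u_i]$ is the pullback of the theta divisor under $x\mapsto\G[x]$. We call the $u_i$ the {\it roots} of $\G$. We call $\G$ {\it nondegenerate} if its roots are defined and distinct, and no two differ by $\eta$. This is an open condition, and it implies $\pi_*\G=\bigoplus\Pp_{-u_i}$.

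A datum is {\it regular} if it has the following properties.
\begin{enumerate}
\item[(R1)] $(\pi,\mu,w)$ is an injective immersion of $\Gamma\setminus P_+$ into the total space of $\Pp_\alpha\oplus\Pp_\beta$. If $\beta=0$, then also $dw(P_-)\ne0$.
\item[(R2)] The datum is a reduced isolated solution of \eqref{eqs}.
\item[(R3)] For every lift, $\T$ contains a nondegenerate bundle.
\end{enumerate}

For $\G\in\T$ define bundles $\G_n$ by
\[
\G_1=\G,\qquad \G_{n+1}=\G_n(\hat Q_n-P_+),\qquad \hat Q_{n+N}=\phi^{-1}(\hat Q_n).
\]
Then $\G_{n+N}\cong\phi^*\G_n[\delta]$, so $\G_n$ runs over the torsor of another lift. Under (R3), the set $\T^\circ$ on which all $\G_n$ are nondegenerate is therefore open and dense.

\subsection{Direct and inverse transforms}

\begin{thm}\label{spec}
The set $\B$ is empty unless $\ka^k=1$. Let $\ka$ have order $m\mid k$, and let $0,k\eta,z_1,\dots,z_N$ be distinct. Assume that the data of type $(m\eta,m\delta)$ and degree $k/m$ are regular and finite in number. Then taking the roots of $\G_1,\dots,\G_N$ gives a bijective morphism $\bigsqcup\T^\circ\to\B$, where the union is over the lifted data. The image of each $\T^\circ$ is a connected component of $\B$ and a single orbit of the flows of Theorem \ref{flows}.
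\end{thm}

\begin{proof}
{\it From bundles to solutions.} Let $\G\in\T^\circ$, let $u^{(n)}$ be the roots of $\G_n$, and put $\V_n=\pi_*\G_n$. Since $\G_n[x+\eta]=\G_n[x](P_--P_+)$, nondegeneracy gives
\[
h^0(\G_n[x](-P_\pm))=0,\qquad h^0(\G_n[x](P_\pm))\le1\qquad\text{for all }x,n .
\]
Suppose that $\G_n[x]$ and $\G_{n+1}[x]$ both have nonzero sections. These are proportional in $\G_{n+1}[x](P_+)$, so the first vanishes at $P_+$, which is impossible. The same argument with $P_-$ applies to $\G_n[x]$ and $\G_{n+1}[x-\eta]$. Hence the roots are generic.

Multiplication by $\la$ is a meromorphic map $L_n:\V_n\to\V_n\otimes\Pp_\eta$. It is generically invertible, and its only pole is a simple pole at $z=0$ with residue of rank one. After rescaling the summands of $\V_n$, it is therefore the Lax matrix of a point $(u^{(n)},\ga^{(n)})$. The isomorphism $\G_{n+N}\cong\phi^*\G_n[\delta]$ gives \eqref{per}.

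The inclusion $\G_n\subset\G_{n+1}(P_+)$ gives a meromorphic map $M_n:\V_n\to\V_{n+1}$ whose only pole is a simple pole at $0$. Its residue has the same kernel as $\res L_n$ and the same image as $\res L_{n+1}$. So up to a scalar, $M_n$ is the matrix $M$ of Section \ref{s2}. Since $L_{n+1}M_n=M_nL_n$, Lemma \ref{lax}(iii) shows that we have obtained a point of $\B$.

By \eqref{back} the roots determine the $L_n$ up to a common scalar, and the $M_n$ up to scalars. The section $\la$ has a single simple pole, so it separates the sheets of $\pi$. Hence these matrices determine $\hat\Gamma$, the $\G_n$ and the $\hat Q_n$. Our map is injective.

{\it From solutions to bundles.} Given a point of $\B$, form $\V_n=\bigoplus_i\Pp_{-u_i^{(n)}}$ and the matrices $L_n,M_n$. The coefficients of $\det(\la-L_1(z))$ have at most a simple pole, at $z=0$. By Gauss's lemma, $\la$ has at most one pole in total on the normalized components of the curve $\det(\la-L_1)=0$, counted with multiplicities. On each component $\la$ is a nonzero section of a nontrivial line bundle of degree zero, because $\eta$ has infinite order. So it has a pole there. Hence the curve is reduced and irreducible, and $\operatorname{div}\la=P_--P_+$ on its normalization $\hat\Gamma$. Meromorphic sections of $\V_n$ form a one-dimensional space over the function field of $\hat\Gamma$.

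The matrix $K=M_N\cdots M_1$ satisfies $KL_1=\ka L_1K$. Hence $\ka^k=1$, and $\hat\Gamma$ has the automorphism $\phi$. Put $\Gamma=\hat\Gamma/\phi$ and $\mu=\la^m$. The product $M_{mN}\cdots M_1$ is proportional to $K^m$, so it commutes with $L_1$ and $K$. It is therefore multiplication by a meromorphic section $w$ of $\pi^*\Pp_{m\delta}$ on $\Gamma$.

Near $z=0$ the matrix $L_n^{-1}$ is holomorphic, since $\det L_n$ has a simple pole by \eqref{frob} and all minors have at most simple poles. Since $\res M_n=\res L_{n+1}$, the matrix $L_{n+1}^{-1}M_n$ is holomorphic too. Thus $\la^{-1}$ and $w\mu^{-N}$ preserve every $\V_n$ near $0$, while $\la$ and $w$ do so elsewhere. In particular $\operatorname{div}w\ge-NP_+$ on $\Gamma$. By \eqref{frob}, $\pi_*\operatorname{div}w=\sum([z_n]-[0])$. So $\Gamma$ is a datum.

By (R1), the sections just listed locally generate the algebra $\pi_*\Oo_{\hat\Gamma}$. Hence $\V_n=\pi_*\G_n$ for line bundles $\G_n$ of degree $mg-1$. The map $M_n:\G_n\to\G_{n+1}(P_+)$ has a single zero $\hat Q_n$. It lies over $z_n$ and is a zero of $w$, so it lies over $Q_n$. By \eqref{per}, $\G_1\in\T^\circ$. Our map is surjective.

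{\it Flows.} For $z_0\ne0$ and $j\ge1$, the principal parts of $\mu^j/(z-z_0)$ along $\pi^{-1}(z_0)$ define a class in $H^1(\Gamma,\Oo)$, hence a constant vector field on $\T$. It deforms $\V_n$ by the cocycle $L_n(z_0)^l/(z-z_0)$, where $l=mj$. Therefore, up to a universal sign,
\[
\dot u_i^{(n)}=\bigl(L_n(z_0)^l\bigr)_{ii}=\frac1l\,\frac{\partial}{\partial p_i}\tr L_n(z_0)^l .
\]
These are the flows of Theorem \ref{flows}. A holomorphic differential $\omega$ orthogonal to all these classes satisfies $\sum_{\pi(P)=z_0}\mu(P)^j\,(\omega/dz)(P)=0$ for generic $z_0$ and all $j$. By the Vandermonde determinant, $\omega=0$. So the classes span $H^1(\Gamma,\Oo)$, and the image of $\T^\circ$ is one orbit, of dimension $g$.

The boundary of this orbit in $\B$ is invariant and has dimension less than $g$. By continuity, a point of the boundary has the same spectral curve up to rescaling $\la$, so its orbit has dimension $g$. Hence the boundary is empty. The finitely many orbits are closed, so they are the connected components.
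\end{proof}

\section{Counting spectral data}\label{s5}

\subsection{Statement}
Fix a root of unity $\ka$ of order $m$, and keep $(\alpha,\beta)=(m\eta,m\delta)$. The parameters are $\tau,\eta,\delta$ and $N-1$ of the $z_n$. We allow $\delta$ to be either free or equal to $-j\eta$ for a fixed integer $j\ge0$. {\it Very general} means outside a countable union of proper analytic subsets.

\begin{thm}\label{count}
For very general parameters all data are regular. The number of data of degree $d$ and genus $g$ is $[q^d\xi^g]D_N$ if $\beta\ne0$, and $[q^d\xi^g](D_N/Z)$ if $\beta=0$.
\end{thm}

For fixed $d,g$, the parameters for which the conclusion holds form a constructible subset of an irreducible variety. So it suffices to prove it for a Zariski dense set of parameters. We treat $N=1$ in this section and $N\ge2$ in the next.

\subsection{Degenerating families}\label{deg}
Given a degenerating family $\Gamma_t$ of data, we make a base change and choose a model to which $\pi$ extends. We take it to have smooth total space, disjoint marked sections, and a nodal central fiber with smooth components. We use two observations.

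(a) Let $f$ be $\mu$ or $w$. If $f$ has order $\nu_X$ along a component $X$, let $f_X$ be the restriction of $t^{-\nu_X}f$ to $X$. The order of $f_X$ at a node joining $X$ to $X'$ is $\nu_{X'}-\nu_X$. Since $f_X$ has degree zero, these orders form an integer flow on the dual graph, from the pole of $f$ to its zeros, without oriented cycles. If the pole is simple, the flow is a path. Its edges are separating, because $\nu$ increases along them and is constant along all other edges.

(b) Let $Y$ be a connected subcurve that meets the rest of the central fiber in $l$ points. The nearby part $Y_t$ of $\Gamma_t$ is a connected surface with $l$ boundary circles. A meromorphic function near $Y$ that has no poles on $Y_t$ and is uniformly bounded on $\partial Y_t$ is holomorphic near $Y$, by the maximum principle. It is then constant on $Y$. If $l=1$ and the function is a local coordinate on the adjacent branch, then it maps $Y_t$ bijectively onto a disc, by the argument principle.

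\subsection{The case $N=1$}
If $\beta=0$ or $d=0$, then two of the marked points are linearly equivalent. The only datum is then $\mathbb P^1$ with three points and $d=0$, and it is regular. Assume $\beta\ne0$ and $d\ge1$, and write $Q=Q_1$.

Fix very general $\eta,\delta$ and let $p=e^{2\pi\ii\tau}\to0$. The curve $E=\C^\times/p^\Z$ degenerates to a nodal cubic. The bundles $\Pp_\alpha,\Pp_\beta$ extend as flat bundles with monodromies $A=e^{2\pi\ii\alpha}$, $B=e^{2\pi\ii\beta}$. It suffices to classify the data over the algebraically closed field of convergent Puiseux series in $p$.

In the $(\mu,w)$-plane consider the map $h=\operatorname{diag}(A,B)$ and the line $\ell=\{w=\mu-1\}$. No three of the lines $h^j\ell$ are concurrent. Indeed, the obstruction is a generalized Vandermonde determinant in $A,B,1$, and it is nonzero when these numbers are positive and distinct. For $s\ne0$, the line $\ell$ meets $h^{-s}\ell$ at
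\[
\mu=b_s=\frac{1-B^s}{A^s-B^s}\ne0,1,\qquad\text{and}\qquad b_{-s}=A^sb_s .
\]

\begin{lem}\label{lim1}
The stable limit of a family of data is the $\mu$-line with $(P_+,P_-,Q)=(\infty,0,1)$ and with $b_{s_i}$ glued to $b_{-s_i}$, for some integers $0<s_1<\dots<s_g$. Every point of the limit has a neighborhood on whose nearby fibers $(\mu,w)$ is an embedding.
\end{lem}

\begin{proof}
The flat bundles are trivial on every component, since it maps to the normalization of the cubic. Let $X$ be the last common vertex of the paths of $\mu$ and $w$. Then $X=\mathbb P^1$, and after rescaling, $(\mu,w)$ identifies $X$ with $\ell\cup\infty$. Let $Y$ be a connected component of the union of the other components.

Suppose that $Y$ contains $P_-$, $Q$ or $P_+$. Then it is attached at one point, and respectively $w$, $\mu$ or $\mu/w$ is a nonzero flat section over $Y$. As $A$, $B$, $A/B$ have infinite order, there is no monodromy in $Y$. By (b), applied to $\mu$, $w$ or $1/\mu$, the surface $Y_t$ is a disc.

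Otherwise $\mu$ and $w$ are both nonzero flat sections over $Y$. So $(\mu,w)$ is single-valued and holomorphic near $Y$, and constant on $Y$. It maps the $l$ adjacent branches of $X$ to $l$ different lines $h^j\ell$ through one point. Hence $l\le2$. If $l=1$, then $Y_t$ is a disc.

If $l=2$, the attaching points are $b_{\pm s}$ for some $s$. Choose affine coordinates in which the two lines are $f_2=\pm f_1$. Then $f_1$ makes $Y_t$ a double cover of a disc. The squared difference of the values of $f_2$ on the two sheets tends to $4f_1^2$, so it has two zeros. It vanishes at each branch point, and a connected double cover with two boundary circles has at least two branch points. Hence there are exactly two, $Y_t$ is an annulus, and $(f_1,f_2)$ embeds it.
\end{proof}

We now find the data near such a limit, using the standard degeneration formulas \cite{F}. Let $\omega_i$ be the differentials normalized on the vanishing cycles, and $\Pi_{ij}$ the exponentials of $2\pi\ii$ times their dual periods. Let $t_i$ be the smoothing parameters. Then $\Pi_{ii}/t_i$ and $\Pi_{ij}$, $i\ne j$, are units on the deformation space, and
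\[
\A_i(P):=\exp2\pi\ii\int_{P_+}^P\omega_i\ \longrightarrow\ \frac{\mu(P)-b_{-s_i}}{\mu(P)-b_{s_i}} .
\]
By the proof of Lemma \ref{lim1}, $\pi^*dz$ has integer periods $r_i$ on the vanishing cycles, and its dual periods lie in $s_i\tau+\Z$. Equations \eqref{eqs} become
\begin{equation}\label{sol}
\A_i(P_-)=A^{s_i},\qquad \A_i(Q)=B^{s_i},\qquad \prod_j\Pi_{ij}^{r_j}=p^{s_i},\qquad i=1,\dots,g .
\end{equation}
No period can be inserted in the first two groups, since both sides have finite nonzero limits. The last group forces $r_i>0$, and the bilinear relations give $d=\sum r_is_i$.

The map $(b,b')\mapsto\bigl(b'/b,(1-b')/(1-b)\bigr)$ is a local isomorphism for $b\ne b'$. So $\A_i(P_-)$, $\A_i(Q)$ and $(\prod_j\Pi_{ij}^{r_j})^{1/r_i}$ are coordinates on the deformation space. Thus \eqref{sol} has exactly $\prod r_i$ solutions, all simple, and each defines a datum. This proves (R2). The generating series is
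\[
\prod_{s\ge1}\Bigl(1+\xi\sum_{r\ge1}rq^{rs}\Bigr)=Z=D_1 .
\]

\begin{lem}
These data satisfy {\rm(R1)} and {\rm(R3)} for small $p$.
\end{lem}

\begin{proof}
The map in (R1) is an immersion by Lemma \ref{lim1}. Suppose that it identifies points $P\ne P'$ along a sequence $p\to0$. For local branches, the values of $(e^{2\pi\ii z},\mu,w)$ at $P,P'$ differ by the factors $(p^j,A^j,B^j)$. Here $j$ is bounded, because these branches of $e^{2\pi\ii z}$ lie between fixed powers of $|p|$. Pass to a subsequence with constant $j$ and convergent $P,P'$. If the limits coincide, use the same branch at both points. Then $h^j$ fixes a point of $\ell\cup\infty$, so $j=0$, contradicting Lemma \ref{lim1}. Otherwise the limits are smooth points $b_{\pm j}$ with $j\ne0$. There $e^{2\pi\ii z}=\prod\A_i^{r_i}$ has finite nonzero limits, so its values cannot differ by $p^j$. This proves (R1).

The curve $\hat\Gamma$ degenerates to the $\la$-line with $mg$ nodes. For each root $c$ of $c^m=b_{s_i}$, the point $c$ is glued to $e^{2\pi\ii s_i\eta}c$; we say that $c$ belongs to group $i$. We may assume $\la(\hat Q)\to1$. Define $\A_c$ and $\Pi_{cc'}$ as above. There is a unique identification of the torsor $\Pic^{mg-1}\hat\Gamma$ with $(\C^\times)^{mg}/\text{periods}$ under which the theta divisor is the zero set of
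\[
\vartheta(\chi)=\sum_{n\in\Z^{mg}}\ \prod_c\Pi_{cc}^{n_c(n_c-1)/2}\chi_c^{n_c}\prod_{\{c,c'\}}\Pi_{cc'}^{n_cn_{c'}} .
\]
By uniqueness, $\phi^*$ acts by permuting the coordinates. So $\T$ contains all $\chi$ with
\begin{equation}\label{chi}
\chi_{c/\ka}=\chi_c\,\A_c(\hat Q)\,e^{-2\pi\ii s_i\delta}\qquad\text{for $c$ in group $i$}.
\end{equation}
These equations are consistent, since the product of $\A_c(\hat Q)$ over group $i$ is $\A_i(Q)=B^{s_i}$. Choose one coordinate in each group to be $p^{\rho_i}$, with generic real $\rho_i$.

Twisting by $\pi^*\Pp_x$ multiplies group $i$ by $e^{2\pi\ii s_ix}$, and $|\Pi_{cc}|\asymp|p|^{s_i/r_i}$ on this group. Fix $i$ and $0\le j<r_i$, and put
\[
x=\tau\,(j/r_i-\rho_i/s_i)+x'
\]
with $x'$ bounded. After multiplication by a $\phi$-invariant period, the coordinates in group $i$ have finite nonzero limits, while $\chi_c\to0$ and $\Pi_{cc}/\chi_c\to0$ in the other groups. Then $\vartheta$ tends to the sum of the terms with $n_c\in\{0,1\}$ in group $i$ and $n_c=0$ elsewhere. This is a polynomial of degree $m$ in $e^{2\pi\ii s_ix'}$ with constant term $1$.

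Put $A_1=e^{2\pi\ii s_i\eta}$ and $B_1=e^{2\pi\ii s_i\delta}$. We claim that the roots of this polynomial are simple and that no two have ratio $A_1$. Up to rescaling the variable, the polynomial is determined by \eqref{chi} and the limits
\[
\A_c(\hat Q)=\frac{1-A_1c}{1-c},\qquad \Pi_{cc'}=\frac{A_1(c-c')^2}{(A_1c-c')(c-A_1c')} .
\]
As $\eta,\delta$ are very general, we may test the claim in the limit $A_1\to0$, $B_1\to\infty$. This limit is also available when $\delta$ is a negative multiple of $\eta$. In it $c^m\to1$ and $\Pi_{cc'}\asymp A_1$, and $\chi_{c/\ka}/\chi_c\asymp B_1^{-1}$ for all but one $c$. After rescaling, the coefficient of degree $l$ has order $(A_1/B_1)^{l(l-1)/2}$. So the roots have orders $(B_1/A_1)^l$, $0\le l<m$, and the claim follows.

Each pair $(i,j)$ thus gives $ms_i$ distinct roots $x$, no two differing by $\eta$. Different pairs give roots that are far apart in $E$. The total is $m\sum r_is_i=k$, so these are all the roots, and (R3) holds.
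\end{proof}

\section{Induction on $N$}\label{s6}

Let $N\ge2$, and assume Theorem \ref{count} for smaller $N$. There are no data of degree zero, since $z_1\ne0$. Fix $d\ge1$, $g$, and very general $\tau,\eta,\delta,z_3,\dots,z_N$. Let $C$ be the scheme of data in which $z_1$ is allowed to vary, with $z_1+z_2$ constant. The ratio
\[
\varrho=\mu(Q_1)/\mu(Q_2)
\]
is a nowhere vanishing section of $z_1^*\Pp_\alpha\otimes z_2^*\Pp_{-\alpha}\cong z_1^*\Pp_{2\alpha}$ on $C$. We will find its zeros and poles at the boundary of $C$, in the spirit of Kontsevich's recursion for rational curves. Abel's theorem will then give the degree of $z_1:C\to E$.

\subsection{Broken data}
Split $\{1,\dots,N\}=I\sqcup J$ with $1,2$ in different parts, and write $d=d'+d''$, $g=g'+g''$. Take
\begin{itemize}
\item a datum $\Gamma'$ of type $(\alpha,\beta-|J|\alpha)$, degree $d'$ and genus $g'$, with points $Q_n$, $n\in I$, such that $\pi(Q_n)=z_n$ for $n\ge3$;
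\item a datum $\Gamma''$ of type $(\alpha,\beta)$, degree $d''$ and genus $g''$, with points $Q_n$, $n\in J$, such that $\pi(Q_n)=z_n-d'\alpha$ for $n\ge3$.
\end{itemize}
Glue $P_-\in\Gamma'$ to $P_+\in\Gamma''$, and translate the map $\Gamma''\to E$ by $d'\alpha$. We call the result a {\it broken datum}. Both halves have very general parameters, so they are regular by induction.

\begin{lem}\label{break}
If $\varrho$ tends to $0$ or $\infty$ along a branch of an algebraic curve in $C$, then the stable limit is a broken datum.
\end{lem}

\begin{proof}
We use Section \ref{deg}. Removing the edges of the path of $\mu$ divides the central fiber into a chain of blocks. Each block contains one vertex $X$ of the path. On its other components $\mu$ has no zeros or poles, so $\pi$ contracts them, because $\alpha$ has infinite order. By hypothesis, $Q_1$ and $Q_2$ lie in different blocks.

Fix a block, and scale $\mu,w$ to have order zero along $X$. Let $Y$ be a connected component of the rest of the block. By (b), the functions $z,\mu,w$ are holomorphic near $Y$ and constant on $Y$. By the argument principle, the number of zeros of $w_X$ at the attaching points equals the number of points $Q_n$ in $Y$. Move those points to these zeros.

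Let the block contain $l$ of the points $Q_n$, and let the later blocks contain $l'$. By (a), $w_X$ has order $-l-l'$ at the pole $P$ of $\mu_X$ and order $l'$ at its zero. So the section $w_X\mu_X^{-l'}$ gives
\begin{equation}\label{block}
\sum_{Q_n\text{ in the block}}(Q_n-P)\sim\pi^*\Pp_{\beta-l'\alpha}\quad\text{on }X .
\end{equation}
Take norms, noting that $\pi(P)\in\Z\alpha$. The sum of the $z_n$ over the block lies in $\Z\alpha+\Z\beta$. As $z_3,\dots,z_N$ are very general, a block with $l>0$ contains $Q_1$ or $Q_2$, and its points $Q_n$ have distinct images in $E$. So there are exactly two such blocks. By \eqref{block}, a block with $l=0$ has degree zero unless $\beta=l'=0$. Hence the components $X$ of our two blocks are regular data $\Gamma',\Gamma''$ of the stated types.

By (R1), every $Y$ in these two blocks is attached at one point, and one of $z,\mu,w$ is a local coordinate there. So $Y_t$ is a disc with at most one marked point.

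It remains to consider the parts before, between and after the two blocks. The first two are contracted by $\pi$, so $\mu$ is a function near them. By the argument principle, $1/\mu$ identifies the first with a disc, and $\mu$ identifies the second with an annulus. If $\beta\ne0$, the third part is also contracted, and $\mu$ identifies it with a disc. If $\beta=0$, then $w$ is a function on $\Gamma_t$, and it is a local coordinate at $P_-\in\Gamma''$ by (R1). So the third part is again a disc. All these parts disappear in the stable limit.
\end{proof}

\begin{lem}\label{glue}
Near a broken datum the closure of $C$ is a smooth curve, on which the smoothing parameter $t$ of the node is a coordinate. The section $\varrho$ has a simple pole there if $1\in I$, and a simple zero if $2\in I$. The data with small $t\ne0$ satisfy {\rm(R1)} and {\rm(R3)}.
\end{lem}

\begin{proof}
The broken curve is of compact type. So the Jacobian and equations \eqref{eqs} extend to its deformation space, which has dimension $3g+N-1$. The scheme $C$ is defined by $3g+N-2$ of these equations. At $t=0$ the Jacobian is $\Jac\Gamma'\times\Jac\Gamma''$. If $O$ is the node, then $P-P_+$ specializes to $(P-P_+,0)$ for $P\in\Gamma'$, and to $(O-P_+,P-O)$ for $P\in\Gamma''$. So at $t=0$ our equations are equivalent to \eqref{eqs} for $\Gamma'$ and $\Gamma''$. By (R2) they define a reduced point. The implicit function theorem gives the first claim.

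On the total space over the $t$-disc we may normalize
\[
\operatorname{div}\mu=P_--P_++\Gamma'',\qquad \operatorname{div}w=\sum Q_n-NP_++|J|\,\Gamma'' .
\]
This gives the order of $\varrho$. It also shows that $(\mu,w\mu^{-|J|})$ and $(\mu/t,w/t^{|J|})$ tend to the pairs of sections of $\Gamma'$ and $\Gamma''$. Near the node and near $P_+$, $\mu$ is injective. Points with limits in $\Gamma'\setminus\{P_+,O\}$, in $\Gamma''\setminus O$, at $O$, and at $P_+$ are separated by the size of $|\mu|$. So (R1) for the halves implies (R1) for small $t$.

After a base change, the covers $\hat\Gamma_t$ tend to the curve $\hat\Gamma'\cup\hat\Gamma''$ of compact type. The variety $\Pic^{mg-1}$ specializes to $\Pic^{mg'-1}\times\Pic^{mg''-1}$, and the theta divisor to the sum of the pullbacks of the two theta divisors \cite{F}. Equation \eqref{T} specializes to the equations of $\T'$ and $\T''$. Since $\phi^*-1$ is smooth onto its image, every point of $\T'\times\T''$ is a limit of points of $\T$. Choose nondegenerate bundles $\G',\G''$ and a generic $x$. Together, $\G'$ and $\G''[x]$ have $k$ distinct roots, no two differing by $\eta$. Nearby points of $\T$ are therefore nondegenerate.
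\end{proof}

\subsection{Proof of Theorem \ref{count}}
Consider an irreducible component of $C$ that dominates $E$. Choose in it an irreducible curve that dominates $E$ and lies in no other component. On the normalized completion of this curve, $z_1^*\Pp_{2\alpha}$ is a nontrivial bundle of degree zero, so $\varrho$ has a pole. By Lemmas \ref{break} and \ref{glue}, the component is a generically reduced curve whose general point satisfies (R1) and (R3). Hence for all but finitely many $z_1$ all data are regular, and their number is the degree $\Delta$ of $z_1:C\to E$.

Take the normalized completions of all components that pass through a broken datum. The zeros and poles of $\varrho$ on them are simple and correspond bijectively to the broken data. Taking norms, we obtain
\begin{equation}\label{abel}
\sum_{\text{zeros}}z_1-\sum_{\text{poles}}z_1=2\Delta\alpha\quad\text{in }E .
\end{equation}
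Components on which $z_1$ is constant contribute zero to both sides.

Exchanging the labels $1$ and $2$ pairs the poles with the zeros. At a pole we have
\[
z_1=d'(\beta-|J|\alpha)-\sum_{n\in I\setminus1}z_n,\qquad z_2=d''\beta+d'|J|\alpha-\sum_{n\in J\setminus2}z_n .
\]
So this pair contributes to \eqref{abel} the amount
\[
2d'|J|\,\alpha+(d''-d')\beta+\sum_{n\in I\setminus1}z_n-\sum_{n\in J\setminus2}z_n .
\]
If $\beta\ne0$, the two halves are counted by the same series, so the terms $(d''-d')\beta$ cancel by symmetry. If $\beta=0$, they are absent. The points $\alpha,z_3,\dots,z_N$ of $E$ are linearly independent over $\Z$. Comparing the coefficients of $\alpha$ gives
\[
\Delta=\sum_{\text{poles}}d'\,|J| .
\]
For $\beta\ne0$ the generating series of these numbers is therefore
\begin{equation}\label{rec}
\sum_{j=1}^{N-1}\binom{N-2}{j-1}(N-j)\,(q\partial_qD_j)\,D_{N-j}.
\end{equation}
For $\beta=0$ the second parameter is zero on $\Gamma''$ and nonzero on $\Gamma'$, so we get \eqref{rec} divided by $Z$.

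It remains to see that \eqref{rec} equals $D_N$. Delete one of the $N-1$ edges of a tree in \eqref{DN}, and let $j$ be the size of the part containing its head. Summing over the head applies $q\partial_q$ to the weight of that part, and the tail can be chosen in $N-j$ ways. Hence
\[
(N-1)\,ND_N=\sum_{j=1}^{N-1}\binom Nj\,q\partial_q(jD_j)\,(N-j)^2D_{N-j}.
\]
Dividing by $N(N-1)$ gives \eqref{rec}. \qed

\section{Main theorem on the XYZ equations}\label{s7}

\begin{thm}\label{main}
Let $N\ge2$ and $k\ge1$. Let $\delta$ be either a free parameter or zero, and let the parameters $\tau,\eta,\delta,z_1,\dots,z_{N-1}$ be very general. The space $\B$ of solutions of the XYZ equations \eqref{bae} is empty unless $\ka$ has finite order $m$ dividing $k$. In that case:
\begin{enumerate}
\item[(i)] Every connected component of $\B$ is a single orbit of the RS flows with Hamiltonians $\tr L(z)^l$, $m\mid l$.
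\item[(ii)] A component of dimension $g$ is the bijective image of a dense open subset of the Jacobian of a smooth curve of genus $g$, and the flows are linear on this Jacobian.
\item[(iii)] The number of components of dimension $g$ is
\[
m^{N-1}[q^{k/m}\xi^g]\,D_N\quad\text{if }\delta\ne0,\qquad
m^{N-1}[q^{k/m}\xi^g]\,\frac{D_N}{Z}\quad\text{if }\delta=0 .
\]
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{count} the hypotheses of Theorem \ref{spec} hold. Now apply Theorem \ref{spec} and Lemma \ref{tors}, and recall that each datum has $m^{N-1}$ lifts.
\end{proof}

\begin{cor}
Let $\ka=1$. There are exactly $k^{N-1}\sum_{r|k}r$ solutions that are isolated up to a common translation of the roots. Components of dimension $g\ge1$ exist if and only if
\[
k\ge\sum_{j=1}^g\Bigl\lceil\frac jN\Bigr\rceil ,
\]
with $N-1$ in place of $N$ in this inequality if $\delta=0$.
\end{cor}

\begin{proof}
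Only the $N$ stars oriented toward their centers contribute to the coefficient of $\xi$ in \eqref{DN}, and together they give $Z^{N-1}Z^{(N-1)}$. This proves the first claim. The same term and positivity show that $D_N$ and $D_N/Z$ contain the same monomials as $Z^N-1$ and $Z^{N-1}-1$. For $g\ge1$ the series $Z$ contains $q^k\xi^g$ exactly when $k\ge g(g+1)/2$. The second claim follows by distributing $g$ evenly among the factors.
\end{proof}

For $\ka=g=1$ the curve $\Gamma$ is elliptic, and the roots of all $y_n$ are cosets of one subgroup of order $k$. These are the solutions of \cite{AGMZ}. For example, for $N=k=2$, $\ka=1$, $\delta\ne0$ we have $[q^2]D_2=6\xi+\xi^2$. So besides the six known solutions there is exactly one more component, and it has dimension two.

\begin{rem}
The proof also applies to $N=1$, $\delta\ne0$. The coefficients of $Z$ agree with the numerical counts in \cite[Table 1]{EFK} for $k\le5$, and for $k=6$ with $g=1,3$. For $k=6$, $g=2$ that table lists $57$ families, while we obtain $15$ components of unordered generic solutions. We have not traced the source of this difference.
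\end{rem}

\end{document}
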